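\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title{Characterizing $\sigma$-subnormal subgroups by Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a subgroup $H$ of a finite group with a complete Hall $\sigma$-set is $\sigma$-subnormal if and only if, for each $i$, every conjugate of the Hall $\sigma_i$-subgroup in this set meets $H$ in a Hall $\sigma_i$-subgroup of $H$. This solves the Kegel--Wielandt $\sigma$-problem, Problem~19.86 of the Kourovka Notebook.
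\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\sigma=\{\sigma_i\}$ be a partition of the set of all primes. A group is \emph{$\sigma$-primary} if it is a $\sigma_i$-group for some $i$. Following Skiba \cite{Sk15}, a subgroup $H$ is \emph{$\sigma$-subnormal} in $G$ if there is a chain $H=H_0\le\dots\le H_n=G$ in which, for each $j$, either $H_{j-1}$ is normal in $H_j$, or the quotient of $H_j$ by the core of $H_{j-1}$ is $\sigma$-primary. A \emph{complete Hall $\sigma$-set} $\Sigma=\{K_i\}$ consists of one Hall $\sigma_i$-subgroup of $G$ for each $i$. We write $H\le_\Sigma G$ if $H\cap K_i^g$ is a Hall $\sigma_i$-subgroup of $H$ for all $i$ and all $g\in G$.

Kleidman \cite{Kl91} proved the conjecture of Kegel and Wielandt that a subgroup which meets every Sylow subgroup of $G$ in a Sylow subgroup of itself is subnormal. Skiba \cite[Problem~19.86]{Kou} asked for the analogue for an arbitrary partition. If $G$ has a complete Hall $\sigma$-set and, for all $i$, every Hall $\sigma_i$-subgroup of $G$ meets $H$ in a Hall $\sigma_i$-subgroup of $H$, must $H$ be $\sigma$-subnormal? Kamornikov and Tyutyanov \cite{KT20,KT21} studied the sharper question in which only $H\le_\Sigma G$ is assumed, for a single set $\Sigma$. They reduced it to the following assertion on simple groups.

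\begin{quote}
If $H<G$ are nonabelian simple groups, $H$ is not $\sigma$-primary, and $\Sigma$ is a complete Hall $\sigma$-set of $G$, then $H\le_\Sigma G$ does not hold.
\end{quote}

Positive answers are known for binary partitions \cite{BKT22}. For arbitrary $\sigma$ they are known when the nonabelian composition factors are alternating, sporadic or of Lie rank one \cite{KT21,KT23}. As far as we know, the groups of higher Lie rank have remained open. We prove the assertion for all simple groups, and Theorem~\ref{thm:main} then answers both questions. The partial results are not used. The proof depends on the classification of finite simple groups, through a theorem of Guralnick, Kleidman and Lyons \cite{GKL93} and the classification of Hall subgroups.

As in Yang's work \cite{Ya26}, we study the permutation character of a Hall subgroup. Yang uses tori of order prime to the Hall primes and, in the hardest cases, converts the absence of a constituent into a divisibility condition on orbit lengths which a cyclotomic factor of $|G|$ violates. In our situation, if $K\in\Sigma$ has a Sylow tower, then $1_K^G$ restricts to $H$ as a multiple of a transitive permutation character. It follows that
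\[
|x^G|\quad\text{divides}\quad |x^G\cap K|\,|H|
\]
for every $x\in H$ of prime order dividing $|K|$. The underlying comparison of fixed point ratios goes back, for Sylow subgroups, to \cite{Kl91}.

By \cite{GKL93}, we may choose $x$ of prime order at least $5$ so that the corresponding Sylow subgroup is not normal in $K$. Let $G$ be of Lie type in characteristic $p$. Suppose first that $K$ lies in a Borel subgroup. The displayed relation then forces the primitive prime divisors of a Coxeter torus to divide $|H|$, which contradicts \cite{GKL93}. Otherwise $|K|$ is prime to $2p$. If $p\nmid|H|$, we show that $|x^G\cap K|$ is smaller than the $p$-part of $|x^G|$. If $p$ divides $|H|$, we turn to the member of $\Sigma$ of order divisible by $p$. It is either one of a few parabolic subgroups, or it makes the Sylow $p$-subgroups of $H$ partition the chambers of the building. In the latter case we again obtain a primitive prime divisor of $|H|$.

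Throughout, $\pi(X)$ is the set of prime divisors of $|X|$, and $n_r(X)$ is the number of Sylow $r$-subgroups of $X$.

\section{Reduction to simple groups}

The results of this section are known \cite{Sk15,KT20}. We include their short proofs.

\begin{lemma}\label{lem:easy}
Let $H$ be $\sigma$-subnormal in $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K$ is a Hall $\sigma_i$-subgroup of $G$, then $H\cap K$ is a Hall $\sigma_i$-subgroup of $H$.
\item If $H$ is simple and not $\sigma$-primary, then $H$ is subnormal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to treat one step of the chain. The normal case is standard, so let $N\le H$ be normal in $G$ with $G/N$ a $\sigma_j$-group. If $j\ne i$, then $K\le N\le H$. If $j=i$, then $G=KH$ and $|H:H\cap K|=|G:K|$.

For (b), suppose that $H$ is subnormal in $H_{j-1}$, and let $C$ be the core of $H_{j-1}$ in $H_j$. Either $C=H_{j-1}$, or $H_j/C$ is $\sigma$-primary. In both cases $H\le C$, so $H$ is subnormal in $H_j$.
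\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that $H\le_\Sigma G$ and that $H$ is not $\sigma$-subnormal in $G$. Choose such a pair with $|G|$ minimal, and then with $|H|$ minimal. Then $H$ and $G$ are nonabelian simple, and $H$ is not $\sigma$-primary.
\end{proposition}

\begin{proof}
The relation $H\le_\Sigma G$ passes to quotients of $G$ and to subnormal subgroups of $H$. By Lemma~\ref{lem:easy}(a), it also passes to $\sigma$-subnormal subgroups of $G$ containing $H$. Let $N$ be any minimal normal subgroup of $G$. By minimality $HN$ is $\sigma$-subnormal in $G$, and a second use of minimality gives $G=HN$.

If $N$ is a $\sigma_i$-group, then $|G:H|$ is a $\sigma_i$-number. Hence $K_j^g\le H$ for all $j\ne i$ and all $g$. The quotient of $G$ by the core of $H$ is then a $\sigma_i$-group, a contradiction. Thus $O_{\sigma_i}(G)=1$ for all $i$. Since $O_{\sigma_i}(H)$ lies in every conjugate of $K_i$, it is trivial as well.

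Suppose that $H\cap N=1$, and put $K=K_i$. Every orbit of $K$ on $G/H$ has length $|N|_{\sigma_i}=|K\cap N|$. As $K\cap N$ is semiregular on $G/H$, it has the same orbits as $K$. For $h\in H\cap K$ and $n\in N$ we get $hnH\subseteq(K\cap N)nH$, so $hnh^{-1}n^{-1}\in K\cap N$. Therefore $[N,h]\le O_{\sigma_i}(N)=1$. The subgroups $H\cap K_i$ generate $H$, so $H$ centralizes $N$ and is normal in $G$. This is a contradiction.

Hence $H\cap N$ contains a minimal normal subgroup of $H$. Let $S$ be one of its simple factors; it is not $\sigma$-primary. If $S<H$, then $S$ is $\sigma$-subnormal in $G$ by minimality. By Lemma~\ref{lem:easy}(b) it is a simple direct factor of $N$. Since $G=HN$, this gives $N\le H$ and $H=G$, which is false. Thus $H=S\le N$, and $G=N$ is simple.
\end{proof}

\section{Orbit divisibility}

From now until Theorem~\ref{thm:simple} we assume the following, and seek a contradiction.
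\begin{equation}\label{eq:hyp}
H<G\text{ are nonabelian simple, }H\text{ is not }\sigma\text{-primary, and }H\le_\Sigma G.
\end{equation}
The nonempty sets $\pi=\sigma_i\cap\pi(G)$ will be called \emph{classes}. The member of $\Sigma$ belonging to $\pi$ is denoted by $K_\pi$; it is a proper subgroup of $G$. A prime $\ell$ in the class $\pi$ is \emph{closed} if $K_\pi$ has a normal Sylow $\ell$-subgroup.

\begin{lemma}\label{lem:index}
Every class contains a prime divisor of $|G:H|$. If $7$ divides $|H|$, then no $K_\pi$ is a Frobenius group of order $56$.
\end{lemma}

\begin{proof}
If either statement fails for $\pi$, then $H$ contains all conjugates of $K_\pi$. For the second statement, note that a Frobenius group of order $56$ has no proper subgroup of order divisible by $14$. These conjugates generate $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:div}
Suppose that $K=K_\pi$ has a Sylow tower, and let $x\in H$ have prime order $r\in\pi$. Then $x^G\cap K$ is nonempty, and
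\begin{equation}\label{eq:div}
|x^G|\quad\text{divides}\quad |x^G\cap K|\,|H|.
\end{equation}
If moreover $\pi\cap\pi(H)=\{r\}$ and $|G|_r=r$, then
\begin{equation}\label{eq:sylow}
n_r(G)=n_r(H)\,n_r(K).
\end{equation}
\end{lemma}

\begin{proof}
The point stabilizers of $H$ on $G/K$ are Hall $\pi$-subgroups of $H$ with Sylow towers of the same complexion. By \cite[Theorem~A1]{Ha56}, they are all conjugate in $H$ to one subgroup $L$. So the restriction of $1_K^G$ to $H$ is a multiple of $1_L^H$, and $x$ fixes the same proportion of points in $G/K$ as in $H/L$. That is,
\[
\frac{|x^G\cap K|}{|x^G|}=\frac{|x^H\cap L|}{|x^H|}>0,
\]
which gives \eqref{eq:div}. Under the additional hypotheses, each conjugate of $K$ contains exactly one Sylow $r$-subgroup of $H$. A given subgroup of order $r$ lies in a proportion $n_r(K)/n_r(G)$ of these conjugates, and \eqref{eq:sylow} follows.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.4]{GKL93}}]\label{thm:GKL}
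Let $H<G$ be nonabelian simple groups, and let $\ell\ge5$ be a prime divisor of $|H|$. If every Sylow $\ell$-subgroup of $G$ meets $H$ in a Sylow $\ell$-subgroup of $H$, then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(G,H)=(A_n,A_{n-1})$, where $n=s\ell^a>\ell$ and $1\le s<\ell$;
\item $(G,H,\ell)=(\PSU_3(5),A_7,5)$ or $(HS,M_{22},5)$.
\end{enumerate}
\end{theorem}

We also recall the theorem of Hall and Thompson \cite{Ha56,Th66}, in its form for alternating groups \cite{VR11}. A proper Hall subgroup of $A_n$ which is not of prime power order has order divisible by $6$, and it can exist only if $n$ is prime or $n=8$.

\begin{lemma}\label{lem:closed}
No prime $\ell\ge5$ in $\pi(H)$ is closed.
\end{lemma}

\begin{proof}
Let $P$ be a normal Sylow $\ell$-subgroup of $K_\pi$. For each $g$, the group $H\cap P^g$ is a Sylow subgroup of $H\cap K_\pi^g$, and hence of $H$. Thus Theorem~\ref{thm:GKL} applies, and we exclude its cases by Lemma~\ref{lem:index}.

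In case (i), $n\ge10$ is composite, so every class is a single prime. A prime divisor of $n-1$ does not divide $|G:H|=n$. In case (ii) the index is $50$ or $100$. Hence the class of $7$ in $\PSU_3(5)$, or of $11$ in $HS$, contains $2$ or $5$. The maximal subgroups of order divisible by that prime are $A_7$, respectively $M_{22}$ and $M_{11}$ \cite{Atlas}. None of them contains a Sylow $2$-subgroup or a Sylow $5$-subgroup of $G$.
\end{proof}

\begin{lemma}\label{lem:choice}
There is a prime $\ell\ge5$ in $\pi(H)$ whose class does not contain both $2$ and $3$.
\end{lemma}

\begin{proof}
If no class contains both $2$ and $3$, apply Burnside's $p^aq^b$-theorem. Otherwise choose a prime of $\pi(H)$ outside that class, which is possible since $H$ is not $\sigma$-primary.
\end{proof}

We shall use twice that the simple groups $H$ with $\pi(H)=\{2,3,5\}$ are $A_5$, $A_6$ and $\PSU_4(2)$. Their numbers of Sylow $5$-subgroups are $6$, $36$ and $1296$.

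\section{Alternating and sporadic groups}

\begin{proposition}\label{prop:sporadic}
The group $G$ is not alternating, sporadic or the Tits group.
\end{proposition}

\begin{proof}
Let $r$ be a prime as in Lemma~\ref{lem:choice}, let $\pi$ be its class, and put $K=K_\pi$. Since $r$ is not closed, $K$ is not a Sylow subgroup. This excludes the alternating groups.

The Hall subgroups of the remaining groups were determined by Gross and Revin; see \cite{Gr86} and the tables in \cite{VR11}. If $2\in\pi$, then $3\notin\pi$, so $G=J_1$ and $K$ is Frobenius of order $56$. This contradicts Lemma~\ref{lem:index}. Hence $|K|$ is odd. The tables show that $\pi=\{r,s\}$, that $s$ is closed, that $|G|_r=r$, and that $(G,r)$ is one of $(M_{11},5)$, $(M_{12},5)$, $(M_{23},11)$ or a pair listed below.
\[
\begin{array}{c|l|c}
r&G&t\\ \hline
5&M_{22},\ O'N&7\\
5&M_{23},\ M_{24},\ J_4&23\\
5&J_1&19\\
7&J_4&23\\
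7&Ru&5\\
11&M_{24},\ Co_1,\ Co_2,\ Co_3,\ Fi_{23},\ Fi_{24}',\ Ly,\ B&7\\
23&B,\ M&7\\
29&M&5
\end{array}
\]
Let $x\in H$ have order $r$. Then $|x^G\cap K|=n_r(K)\,|x^G\cap\langle x\rangle|$ divides $r-1$ times a power of $s$. In each row, the prime $t$ divides $|G|$ but not $s(r-1)$, and $G$ has no element of order $rt$ \cite{Atlas}. Thus $t$ divides $|H|$ by \eqref{eq:div}. By the same tables of Hall subgroups, $t$ is closed for every choice of $\Sigma$. This contradicts Lemma~\ref{lem:closed}.

In the three remaining cases $s\ge11$, so $s\nmid|H|$ and \eqref{eq:sylow} applies. For $M_{11}$ and $M_{12}$ we have $s=11$ and $\pi(H)=\{2,3,5\}$, and $n_5(H)$ is $36$ or $216$, respectively. Hence $G=M_{11}$ and $H=A_6$, of index $22$. By Lemma~\ref{lem:index}, $\{2,3\}$ is a class. But $A_6$ has no Hall $\{2,3\}$-subgroup.

For $(M_{23},11)$ we have $s=23$ and $|N_G(\langle x\rangle)|=55$. By Burnside's transfer theorem this normalizer lies in $H$. So \eqref{eq:sylow} gives $|G:H|=23$, and the class of $2$ violates Lemma~\ref{lem:index}.
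\end{proof}

\section{Groups of Lie type}

We may now assume that $G$ is of Lie type over $\mathbb F_q$, in characteristic $p$. Let $B=UT$ be a Borel subgroup, and let $W$ be the Weyl group of the ambient algebraic group. We write $\PSL_n^\eta(q)$ for $\PSL_n(q)$ if $\eta=1$ and for $\PSU_n(q)$ if $\eta=-1$.

The next theorem collects what we need from the classification of Hall subgroups, which is surveyed in \cite{VR11}. Part (a) is due to Gross and Revin \cite{Gr86,Re99}, part (b) to Gross and Vdovin--Revin \cite{Gr95,VR02}, and parts (c) and (d) to Revin and Vdovin \cite{RV06,RV10}.

\begin{theorem}\label{thm:Hall}
Let $K$ be a proper nontrivial Hall $\pi$-subgroup of $G$, where $\pi\subseteq\pi(G)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $p\in\pi$. Then either $K$ lies in a Borel subgroup, or $K$ is a parabolic subgroup of order divisible by $6$. In the latter case, either $G$ is an even-dimensional orthogonal group and $K$ is the stabilizer of a singular point, or $G=\PSL_n(q)$ and the block sizes of $K$ are, up to order,
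\[
(1,n-1),\quad(2,2),\quad(2,3),\quad(1,2,2),\quad(3,4),\quad(4,4)\quad\text{or}\quad(5,6).
\]
\item Let $2,p\notin\pi$ and $r=\min\pi$. Then $K=A\rtimes R$, where $R$ is a Sylow $r$-subgroup and $A$ is abelian. If $G$ is classical, $r\ge5$ and $K$ is not cyclic, then one of the following holds.
\begin{enumerate}[label=\textup{(b\arabic*)}]
\item The multiplicative order of $q$ is the same modulo all primes in $\pi$.
\item $G=\PSL_n^\eta(q)$, the order of $\eta q$ modulo $r$ is $r-1$, and $(q^{r-1}-1)_r=r$. Moreover $k=\lfloor n/(r-1)\rfloor$ satisfies $k=\lfloor n/r\rfloor$ or $n=rk-1$.
\end{enumerate}
\item Let $2\in\pi$ and $3,p\notin\pi$. Then $K$ has a normal abelian $2$-complement, or $G={}^2G_2(q)$ and $K$ is Frobenius of order $56$.
\item Let $2,3\in\pi$ and $p\notin\pi$. Then every prime in $\pi$ divides $(q^2-1)|W|$, or $|K|$ divides $2^{14}\cdot3^5\cdot5^2\cdot7$.
\end{enumerate}
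\end{theorem}

Let $K_{(p)}$ be the member of $\Sigma$ whose order is divisible by $p$. If it lies in a Borel subgroup, we take this to be $B$. In that case $p$ is closed.

\begin{lemma}\label{lem:cross}
Let $r\ge5$ be a prime in $\pi(H)$ whose class $\pi$ contains neither $p$ nor both of $2$ and $3$. Then $2\notin\pi$, $r=\min\pi$ and $\pi\cap\pi(H)=\{r\}$. In $K_\pi=A\rtimes R$, the group $A$ lies in a maximal torus, $[A,R]\ne1$, and $r$ divides $|W|$.
\end{lemma}

\begin{proof}
The prime $r$ is not closed, so $2\notin\pi$ by Theorem~\ref{thm:Hall}(c) and Lemma~\ref{lem:index}. By part (b), all primes in $\pi$ other than the smallest are closed. Hence $r=\min\pi$, $[A,R]\ne1$, and Lemma~\ref{lem:closed} gives $\pi\cap\pi(H)=\{r\}$.

The primes dividing $|A|$ are at least $7$, and the corresponding Sylow subgroups of $G$ are abelian. In type $A$, they therefore do not divide $(n,q-\eta)$. So $A$ lifts isomorphically to the simply connected group, and it lies in a maximal torus defined over $\mathbb F_q$ \cite[II.5.8]{SS70}. Since $W$ controls fusion in a maximal torus, $N_G(A)/C_G(A)$ is a section of $W$.
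\end{proof}

For $G\ne\PSL_2(q)$, define $e$ and $c$ as follows, where $\Phi_i$ is the $i$th cyclotomic polynomial evaluated at $q$.
\[
\begin{array}{l|c|c}
G&e&c\\ \hline
\PSL_n(q)&n&(q^n-1)/(q-1)\\
\PSU_n(q),\ n\text{ odd}&2n&q^n+1\\
\PSU_n(q),\ n\text{ even}&2n-2&q^{n-1}+1\\
B_n,\ C_n,\ {}^2D_n&2n&q^n+1\\
D_n&2n-2&(q^{n-1}+1)(q+1)\\
E_6&12&\Phi_3\Phi_{12}\\
E_7&18&\Phi_2\Phi_{18}\\
{}^2B_2;\quad G_2,\ {}^2G_2;\quad {}^3D_4,\ F_4,\ {}^2F_4;\quad {}^2E_6;\quad E_8&4;\ 6;\ 12;\ 18;\ 30&\Phi_e
\end{array}
\]
A \emph{primitive prime} is a prime $z$ modulo which $q$ has order $e$. By Zsigmondy's theorem, one exists unless $(q,e)=(2,6)$. Such a prime divides $|G|$ and satisfies $z\equiv1\pmod e$. Hence $z\ge5$ and $z\nmid(q^2-1)|W|$. By the order formulas, $z$ does not divide the order of any proper parabolic subgroup. An element of order $z$ is a regular element of a Coxeter torus, and the order of its centralizer divides $c$.

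\begin{lemma}\label{lem:large}
Suppose that $K_{(p)}\le B$. Let $z\ge5$ be a prime in $\pi(H)$ which does not divide $(q^2-1)|B||W|$. Then $p\ge5$ and $|G|_z\in\{5,25,7\}$.
\end{lemma}

\begin{proof}
The class of $z$ does not contain $p$, since $z\nmid|B|$. By Lemma~\ref{lem:cross} it contains both $2$ and $3$. Now apply Theorem~\ref{thm:Hall}(d).
\end{proof}

\section{Hall subgroups in defining characteristic}

Throughout this section we assume that $K=K_{(p)}\le B$.

\subsection{Primes dividing the torus}

\begin{proposition}\label{prop:borel}
No prime $\ell\ge5$ in $\pi(H)$ divides $|K|$.
\end{proposition}

\begin{proof}
Suppose that $\ell$ is such a prime. Since $p$ is closed, $\ell\ne p$. So $\ell$ divides $|T|$, and it does not divide $|G:B|$. A prime divisor of $|T|$ divides $q-1$, or divides $q+1$ in a twisted group, or divides $q^2+q+1$ in ${}^3D_4(q)$. In the last two cases it divides $|G:B|$. Hence $\ell\mid q-1$, and $q\ge8$.

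Let $G=\PSL_2(q)$. By Dickson's theorem, $H$ is a subfield subgroup or $A_5$. If $p$ divides $|H|$, then $H$ meets each of the $q+1$ Sylow $p$-subgroups nontrivially, so $n_p(H)=q+1$. This forces $q=9$, and then $\ell$ does not exist. Thus $p\nmid|H|$, $H=A_5$ and $\ell=5$. Every point of the projective line is fixed by exactly one of the six Sylow $5$-subgroups of $H$, and each of these fixes two points. So $q=11$ and $|G:H|=11$. As there are at least two classes, this contradicts Lemma~\ref{lem:index}.

Now let $G\ne\PSL_2(q)$, and let $x\in H$ have order $\ell$. The elements of $x^G\cap K$ form the $U$-classes of the elements $y\in x^G\cap T$. Each such class has $p$-power size. The set $x^G\cap T$ is one orbit of the relative Weyl group, and $C_U(y)$ is a Sylow $p$-subgroup of $C_G(y)$ for each $y$. Hence
\[
|x^G\cap K|=|x^G|_p\,|x^G\cap T|,\qquad |x^G\cap T|\text{ divides }|W|.
\]
The integer $c$ is prime to $\ell$. For $\PSL_n(q)$ this holds because $c$ divides $|G:B|$; in the other cases $c$ is congruent to $1$, $2$, $3$ or $4$ modulo $\ell$. Thus no primitive prime divides $|C_G(x)|$. By \eqref{eq:div}, every primitive prime $z$ divides $|H|$.

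Lemma~\ref{lem:large} now gives $|G|_z\in\{5,25,7\}$ for every such $z$. If $z=5$, then $e=4$, and the part of $q^4-1$ supported on primitive primes divides $25$. But this part is $(q^2+1)/(2,q-1)\ge41$. If $z=7$, then $e\in\{3,6\}$ and the corresponding part equals $7$. But it is at least $(q^2-q+1)/3\ge19$. Since a primitive prime exists, we have a contradiction.
\end{proof}

\subsection{The action on the building}

\begin{proposition}\label{prop:building}
If $|W|$ has a prime divisor at least $5$, then $p\nmid|H|$.
\end{proposition}

\begin{proof}
Suppose that $p$ divides $|H|$. Then $p\le3$ by Lemma~\ref{lem:closed}. The group $G$ is $\PSL_n^\eta(q)$ or of type $B_n$, $C_n$, $D_n$ or ${}^2D_n$, with $n\ge5$, or it is of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$. By Lemma~\ref{lem:large},
\begin{equation}\label{eq:noprime}
\text{every prime }z\ge5\text{ in }\pi(H)\text{ divides }(q^2-1)|B||W|.
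\end{equation}

For a chamber $C$ of the building of $G$, put $Q_C=H\cap O_p(G_C)$. Since $p$ is closed, $Q_C$ is a Sylow $p$-subgroup of $H$. It contains every $p$-element of $H$ fixing $C$. Therefore the fixed sets of the Sylow $p$-subgroups of $H$ partition the chambers into parts of equal size. In the same way, for a residue $\mathcal R$, the groups $Q_C$ with $C\in\mathcal R$ are the Sylow $p$-subgroups of the stabilizer $H_{\mathcal R}$. They are conjugate in $H_{\mathcal R}$, and their fixed sets partition $\mathcal R$ into equal parts.

The group $Q_C$ acts on a panel containing $C$ through a root group, which is regular on the other chambers of the panel. So either $Q_C$ fixes every chamber of the panel, or it fixes only $C$. In the second case the stabilizer of the panel in $H$ is transitive on it. Let $J(C)$ be the set of types of the panels of the first kind. Whether $j\in J(C)$ depends only on the $j$-panel of $C$.

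If the nodes $i$ and $j$ are not joined, then the condition $j\in J(C)$ is constant on each $\{i,j\}$-residue $\mathcal R$. Indeed, it says that $Q_C$ acts trivially on one direct factor of $\mathcal R$, and the groups $Q_C$ are conjugate in $H_{\mathcal R}$.

Suppose that $i$ and $j$ are joined by a simple bond, so that $\mathcal R$ is a projective plane of some order $b$. We claim that either $i,j\in J(C)$ for all $C\in\mathcal R$, or $i,j\notin J(C)$ for all $C\in\mathcal R$. Otherwise, up to duality, some $Q_C$ induces a nontrivial group of elations with a common axis $L$. If these elations also have a common center, then $Q_C$ fixes $2b+1$ flags. This is impossible, since
\[
8(b+1)(b^2+b+1)\equiv3\pmod{2b+1}.
\]
So the fixed flags of $Q_C$ are exactly those on $L$. By conjugacy, for every flag $C'$ of $\mathcal R$, the group $Q_{C'}$ induces elations whose axis is the line of $C'$. Let $u\in Q_C$ induce a nontrivial elation, with center $y$, and let $L'\ne L$ be a line through $y$. Then $u$ fixes the flag $(y,L')$, so it also has axis $L'$. This contradiction proves the claim.

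It follows that the condition $j\in J(C)$ is independent of $C$ whenever the node $j$ lies on no double bond. Also, two nodes joined by a simple bond belong to $J(C)$ together. We use below that the fixed set of $Q_C$ is convex, and hence gallery connected.

If the diagram of the building is simply laced or of type $F_4$, then $J=J(C)$ is constant. The fixed set of $Q_C$ is then a $J$-residue, which is proper because $Q_C\ne1$. Thus $n_p(H)$ is the index of a proper parabolic subgroup, and every primitive prime divides $|H|$. This contradicts \eqref{eq:noprime} unless $G=\PSL_6(2)$. In that case $J$ is empty, so $31$ divides $n_2(H)=|G:B|$, again contrary to \eqref{eq:noprime}.

In the remaining cases the building is that of a polar space of rank $k$. The type $j$ corresponds to singular subspaces of dimension $j$, and $k\ge3$ unless $G=\PSU_5(q)$. Primitive primes exist in all these cases.

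Assume first that $1,\dots,k-1\in J(C)$ for all $C$. Then a Sylow $p$-subgroup $Q$ of $H$ fixes every chamber through each maximal singular subspace that it stabilizes. The maximal singular subspaces stabilized by $Q$ therefore form a nonempty convex subspace of the dual polar space. Such a set consists of all maximal singular subspaces containing one singular subspace $I$; see \cite{Ca82}. Here $I\ne0$, as $Q\ne1$. These sets, for the various $Q$, partition the maximal singular subspaces. If the panels of types $1$ and $k$ have sizes $a+1$ and $b+1$, we obtain
\[
n_p(H)=\prod_{i=k-\dim I+1}^{k}(1+ba^{i-1}).
\]
The factor with $i=k$ is $q^{e/2}+1$. So a primitive prime divides $|H|$, contrary to \eqref{eq:noprime}.

If this assumption fails and $k\ge3$, then $J(C)\subseteq\{k\}$ for all $C$. The fixed set of $Q_C$ is then a chamber or a panel of type $k$. Hence the index of a proper parabolic subgroup divides $n_p(H)$, and we have the same contradiction.

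Finally let $G=\PSU_5(q)$, and suppose that $1\notin J(C)$ for some $C$. Then $q^2+1$ divides $|H|$. By \eqref{eq:noprime}, it has no prime divisor greater than $5$. Writing $q=p^f$ and applying Zsigmondy's theorem to $p^{4f}-1$, we get $q\in\{2,3\}$. Now \eqref{eq:noprime} gives $\pi(H)=\{2,3,5\}$, so $n_5(H)\le1296$. Since $5\nmid|B|$, the class of $5$ does not contain $p$, and Lemma~\ref{lem:cross} applies to it. We have $|G|_5=5$, and the Sylow $5$-normalizer has order $60$ for $q=2$ and $320$ for $q=3$. As the class of $5$ contains neither $2$ nor $3$, equation \eqref{eq:sylow} shows that $n_5(H)$ is divisible by $2^8\cdot3^4$ or by $3^{10}$, respectively. Both exceed $1296$.
\end{proof}

\section{Hall subgroups in nondefining characteristic}

Let $r$ be a prime as in Lemma~\ref{lem:choice}, and let $\pi$ be its class. If $p\in\pi$, then $K_\pi$ lies in a Borel subgroup by Theorem~\ref{thm:Hall}(a), contrary to Proposition~\ref{prop:borel}. Thus Lemma~\ref{lem:cross} applies. We write $K=K_\pi=A\rtimes R$ and fix $x\in H$ of order $r$. The group $K$ has a Sylow tower and is not cyclic. Since $r\ge5$ divides $|W|$, the group $G$ is classical or of type $E$.

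Let $2D$ be the dimension of the class of $x$ in the ambient algebraic group, so that $|x^G|_p=q^D$. Suppose that $G$ is classical, with natural module $V$ of dimension $n$. If a lift of $x$ has eigenvalue multiplicities $n_\zeta$, then
\begin{equation}\label{eq:dimA}
2D=n^2-\sum_\zeta n_\zeta^2
\end{equation}
in the linear and unitary cases. In the symplectic and orthogonal cases, the lift of order $r$ satisfies
\begin{equation}\label{eq:dimB}
2D\ge\frac12\Bigl(n^2-\sum_\zeta n_\zeta^2\Bigr)-\frac12(n-n_1).
\end{equation}

\subsection{Equal multiplicative orders}\label{sec:equal}

Assume case (b1) of Theorem~\ref{thm:Hall}. For $G=\PSL_n^\eta(q)$, let $d$ be the order of $\eta q$ modulo $r$, and put $\delta=d$ and $h=q^d-\eta^d$. For the other classical groups, let $d$ be the order of $q^2$ modulo $r$, and put $\delta=2d$ and $h=q^d\pm1$, with the sign chosen so that $r\mid h$. All primes in $\pi$ divide $h$. Since $|\pi|\ge2$, we have $h\ge35$ and $q^d\ge34$.

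We recall the standard description of the Sylow subgroups for these primes \cite{Gr95}. There is a decomposition
\[
V=V_0\oplus V_1\oplus\dots\oplus V_m,
\]
orthogonal if $V$ carries a form, in which $\dim V_i=\delta$ for $i\ge1$ and the isometry group $I_0$ of $V_0$ is a $\pi'$-group. A cyclic group $C_h$ acts on each $V_i$ with $i\ge1$, and its nontrivial $\pi$-elements fix no nonzero vector there. The group $M=C_h\wr S_m$ contains a Sylow $s$-subgroup of the full isometry group for every $s\in\pi$.

Let $s$ divide $|A|$. The Sylow $s$-subgroups of $G$ are abelian, so $s>m$. We may choose the decomposition so that the lift of the Sylow $s$-subgroup of $A$ lies in the base group of $M$. Its normalizer is $\bigl((C_h.C_\delta)\wr S_m\bigr)\times I_0$, and $\delta$ is a $\pi'$-number. After a further conjugation, $K$ therefore lies in the image of $M$. As $K$ is not abelian, $m\ge r\ge5$.

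\begin{lemma}\label{lem:equal}
In case \textup{(b1)} we have $|x^G\cap K|<q^D$.
\end{lemma}

\begin{proof}
Call an element of $M$ \emph{elementary} if it lies in one factor $C_h$ of the base group, or if it is conjugate under the base group to a transposition. The number of elementary elements is
\[
1+m(h-1)+\binom m2h\le\binom{m+1}2h.
\]
Every element of $M$ is a product of $m$ elementary elements. Let $y\in M$ have order $r$, and suppose that it induces $i$ cycles of length $r$ on the blocks and acts nontrivially on $j$ of the fixed blocks. Then $y$ is a product of $w=(r-1)i+j$ elementary elements, and $\dim[V,y]=\delta w$.

We shall find $w\ge1$ such that every element of $x^G\cap K$ lifts to a product of $w$ elementary elements, and
\begin{equation}\label{eq:Dw}
D\ge\tfrac25\,dmw.
\end{equation}

Suppose first that $G=\PSL_n^\eta(q)$ and $d=1$. Then $m=n$, and $M$ contains the scalars. If $x$ has no lift of order $r$ in $\GL_n^\eta(q)$, then its lifts have $r$ eigenvalues of equal multiplicity. So $2D=m^2(1-1/r)\ge4m^2/5$, and we take $w=m$. Otherwise choose a lift of order $r$ whose fixed space is a largest eigenspace, and let $w$ be the codimension of this space. Then \eqref{eq:dimA} gives $2D\ge mw$.

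In all other cases take the unique lift of $x$ of order $r$, and write $\nu=n-n_1=\delta w$. Every eigenvalue other than $1$ has multiplicity at most $\nu/2$. Hence
\[
n^2-\sum_\zeta n_\zeta^2\ge\nu(2n-\nu)-\frac{\nu^2}2\ge\frac{\nu n}2.
\]
For linear and unitary groups with $d\ge2$, this gives $D\ge d^2mw/4\ge dmw/2$. For symplectic and orthogonal groups, \eqref{eq:dimB} gives
\[
D\ge\frac{\nu(n-2)}8\ge\frac{dw(m-1)}2\ge\frac25\,dmw.
\]
This proves \eqref{eq:Dw}.

Put $u=q^d$. We have $\binom{m+1}2(u+1)<u^{2m/5}$ for $u\ge34$ and $m\ge5$. For $m=5$ this reads $15(u+1)<u^2$. Increasing $m$ by one multiplies the left side by at most $7/5$ and the right side by more than $4$. Therefore
\[
|x^G\cap K|\le\Bigl(\binom{m+1}2h\Bigr)^w<u^{2mw/5}\le q^D.\qedhere
\]
\end{proof}

\subsection{Two multiplicative orders}

\begin{lemma}\label{lem:mixed}
In case \textup{(b2)}, if $q\ge3$, then $|x^G\cap K|<q^D$.
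\end{lemma}

\begin{proof}
Here $n\ge r$. The conditions on $k$ imply that $k<r$ and $n\ge rk-1$. So $R$ is elementary abelian of rank $k$, with one factor acting on each of $k$ blocks of dimension $r-1$. The group $K$ lifts isomorphically to $\SL_n^\eta(q)$. The eigenvalues of $x$ other than $1$ have a common multiplicity $j$, where $1\le j\le k$. Thus
\[
|x^G\cap R|\le\binom kj(r-1)^j\le n^j.
\]
Since $n_1-j=n-rj\ge-1$, equation \eqref{eq:dimA} gives
\[
2D=(r-1)j(n+n_1-j)\ge(r-1)j(n-1).
\]

For $y\in x^G\cap R$, the elements of order $r$ in the coset $Ay$ form one $A$-class, of size $|[A,y]|$. Over an algebraic closure, $y$ permutes the weight spaces of $A$. The weight spaces that it moves have total dimension at most $rj$, and $[A,y]$ acts trivially on the others. Hence $[A,y]$ embeds in a maximal torus of a general linear or unitary group of degree at most $rj$, and $|[A,y]|\le(q+1)^{rj}$. Therefore
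\[
|x^G\cap K|\le\bigl(n(q+1)^r\bigr)^j.
\]
It remains to note that $n(q+1)^r<q^{(r-1)(n-1)/2}$. For $(n,r,q)=(5,5,3)$ this reads $5120<6561$, and it is preserved when $n$, $r$ or $q$ increases.
\end{proof}

\subsection{The case $p\nmid|H|$}

\begin{proposition}\label{prop:coprime}
The prime $p$ divides $|H|$.
\end{proposition}

\begin{proof}
Suppose not. Then $p$ is odd, and by Lemma~\ref{lem:div} the positive integer $|x^G\cap K|$ is divisible by $q^D$. For classical groups this contradicts Lemmas~\ref{lem:equal} and~\ref{lem:mixed}.

Let $G$ be of type $E$, with ambient rank $l$. A maximal torus has order at most $(q+1)^l$. Since $A$ lies in a maximal torus and $R$ normalizes one, we have $|K|\le|W|_r(q+1)^{2l}$. For $l=6,7,8$, the number $|W|_r$ is at most $5,7,25$, and $D$ is at least $16,27,56$, respectively. Thus $|K|<q^D$, except possibly when $l=6$ and $q=3$. In that case $r=5$ and $|R|=25$, so $|K|\le25\cdot4^6<3^{16}$.
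\end{proof}

\subsection{Parabolic Hall subgroups}

\begin{proposition}\label{prop:parabolic}
The group $K_{(p)}$ lies in a Borel subgroup.
\end{proposition}

\begin{proof}
Otherwise $P=K_{(p)}$ is one of the parabolic subgroups in Theorem~\ref{thm:Hall}(a), and its class contains $2$, $3$ and $p$. Every prime in $\pi(H)\setminus\pi(P)$ then satisfies the hypothesis of Lemma~\ref{lem:cross}. So the preceding discussion applies with $r$ equal to any of these primes.

Suppose that case (b1) holds, so that $m\ge5$ in Section~\ref{sec:equal}. If $G$ is orthogonal, an element of order $r$ supported on $V_3$ fixes a singular point of $V_1\oplus V_2$. If $G$ is linear, some block of $P$ has size at least $n/3>d$. In both cases $r$ divides $|P|$, which is false.

Thus case (b2) holds and $G=\PSL_n(q)$. As $r\nmid|P|$, every block of $P$ has size less than $r-1$, while $r\le n$. The list of block sizes leaves
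\[
(n,r)\in\{(5,5),\ (7,7),\ (8,7),\ (11,11)\}.
\]
In particular $r$ is determined by $n$, and $|G|_r=r$. So $r$ is the only prime of $\pi(H)$ outside $\pi(P)$, and $|H:H\cap P|=r$. Hence $H$ embeds in $A_r$, and $n_r(H)\le(r-2)!$.

On the other hand, $|x^G|$ divides $(r-1)n_r(G)$, and
\[
D=\binom n2-\binom{n-r+1}2\ge\binom r2.
\]
Since $p\nmid|K|$, equation \eqref{eq:sylow} gives
\[
n_r(H)\ge n_r(G)_p\ge\frac{2^{r(r-1)/2}}{r-1}>(r-2)!,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $H<G$ be nonabelian simple groups, and let $\Sigma$ be a complete Hall $\sigma$-set of $G$. If $H$ is not $\sigma$-primary, then $H\le_\Sigma G$ does not hold.
\end{theorem}

\begin{proof}
Assume \eqref{eq:hyp}. By Proposition~\ref{prop:sporadic}, $G$ is of Lie type. The prime $r\ge5$ chosen at the start of this section divides $|W|$. Proposition~\ref{prop:parabolic} places $K_{(p)}$ in a Borel subgroup, so Proposition~\ref{prop:building} gives $p\nmid|H|$. This contradicts Proposition~\ref{prop:coprime}.
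\end{proof}

Combining Theorem~\ref{thm:simple} with Lemma~\ref{lem:easy}(a) and Proposition~\ref{prop:reduction}, we obtain the solution of the Kegel--Wielandt $\sigma$-problem in both of its forms.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a partition of the set of primes, and let $G$ be a finite group with a complete Hall $\sigma$-set $\Sigma$. The following are equivalent for a subgroup $H$ of $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ is $\sigma$-subnormal in $G$.
\item For every $i$, each Hall $\sigma_i$-subgroup of $G$ meets $H$ in a Hall $\sigma_i$-subgroup of $H$.
\item $H\le_\Sigma G$.
\end{enumerate}
\end{theorem}

\end{document}
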